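\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HA}{\mathcal{H}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\aug}{\mathrm{aug}}

\title{Finite type invariants of marked knots\\ in closed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A marking of a null-homologous knot is an identification of its Blanchfield module with a fixed module $(\Al,\bl)$. For marked knots in rational homology 3-spheres, Moussard used equivariant triple intersections to determine the invariants of degree one with respect to null Lagrangian-preserving surgeries. We determine the rational valued invariants of every degree, for marked null-homologous knots in arbitrary closed oriented 3-manifolds. We construct a universal invariant, which identifies the graded space with a space of diagrams colored by $\Al$, and whose first term recovers the equivariant triple intersection map. We prove the corresponding result for null borromean surgeries, and we compute the exact dimension of the space of triple intersection maps.
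\end{abstract}

\tableofcontents

\section{Introduction}

Garoufalidis and Rozansky \cite{GR} filtered knots in integral homology spheres by the borromean surgeries that lift to the infinite cyclic covering. For knots with trivial Alexander polynomial, the resulting finite type invariants all come from the Kricker lift of the Kontsevich integral \cite{GK}. Lescop \cite{Les} and Moussard \cite{M4} developed a rational analogue of this theory, based on null Lagrangian-preserving surgeries.

These moves preserve the Blanchfield module, together with any parametrization of it, or \emph{marking}. In \cite{M3}, Moussard constructed the equivariant triple intersection map of a marked knot in a rational homology sphere $M$. She proved that this map and the order of $H_1(M;\Z)$ give all the invariants of degree one. In higher degrees, she indicated that a space of diagrams surjects onto the graded space. Audoux and Moussard \cite{AM} later described the graded space in all degrees for \emph{unmarked} knots in rational homology spheres. Their diagrams are taken modulo the automorphisms of the Blanchfield module. This kills the unitrivalent diagrams of odd degree, hence the triple intersections, and we will see that it also loses information in even degree.

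Here we describe the marked graded space in all degrees, and we remove the assumption that $M$ is a rational homology sphere. The Alexander module may then have positive rank, and equivariant linking matrices may be singular. One further relation appears. It is an equivariant form of the brane relation, which Garoufalidis \cite{Gar} used to bound from above the graded space of a 3-manifold without knot. We prove that no other relation is needed.

\paragraph{Description of the paper}
Section \ref{secstat} contains the statements. In Section \ref{secpres}, we set up a Kirby calculus which remembers markings, and we settle the degree zero case.

The invariant is constructed in Sections \ref{secint} and \ref{secZ}, following the \AA rhus integral \cite{BGRT} and its equivariant version \cite{GK}. From \cite{AM} we take the idea of keeping the legs of the diagrams and recording the inverse of the linking matrix on them. In our setting this inverse may not exist. We show that the brane relation provides a substitute, for which integration by parts still holds. This gives invariance without dividing by automorphisms.

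Section \ref{secvar} gives a surgery formula. In Section \ref{secG}, we bound the graded space by clasper calculus, in the spirit of \cite{GR,Gar,M4}, and we deduce the main theorems. Section \ref{seclow} deals with degrees one and two.

\paragraph{Convention and notation}
We set $R=\Q[t^{\pm1}]$ and $\overline{P}(t)=P(t^{-1})$. Hermitian forms are linear in the first variable. Elements of free $R$-modules are row vectors, and $c^i$ is the $i$-th coordinate of $c$. Tensor, symmetric and exterior powers are taken over $\Q$. We abbreviate ``rational homology 3-sphere'' to $\Q$HS.

\section{Statement of the results} \label{secstat}

\subsection{Marked pairs}

Let $K$ be an oriented null-homologous knot in a closed connected oriented 3-manifold $M$, with exterior $X$. Choose $\alpha\in H^1(X;\Z)$ taking the value $1$ on the meridian; the choice is unique if $M$ is a $\Q$HS. We call $(M,K)$, equipped with $\alpha$, a \emph{pair}, and we often denote it by $X$. A subset of $X$ is \emph{null} if $\alpha$ vanishes on it.

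Let $\tilde X$ be the infinite cyclic covering defined by $\alpha$, with deck transformation $\tau$. The \emph{Alexander module} is the $R$-module $H_1(\tilde X;\Q)$, where $t$ acts as $\tau$. Let $\mu_1$, $\mu_2$ be knots in $\tilde X$ with disjoint projections, whose classes are $R$-torsion. Write $P(\tau)\mu_1=\partial S$ with $P\neq0$, and set
$$lk_e(\mu_1,\mu_2)=\frac1{P(t)}\sum_{k\in\Z}\langle S,\tau^k\mu_2\rangle\, t^k.$$
Modulo $R$, this defines the \emph{Blanchfield form} on the torsion submodule. The whole Alexander module, with this form, is the \emph{Blanchfield module}.

Fix the Blanchfield module $(\Al,\bl)$ of some pair. A \emph{marked pair} is a pair with an isomorphism $\xi$ from $(\Al,\bl)$ to its Blanchfield module, given up to powers of $t$. Marked pairs are considered up to homeomorphisms that preserve the orientations, $\alpha$ and $\xi$.

A \emph{null LP-surgery} $(\frac BA)$ replaces a null rational homology handlebody $A\subset X$ by a rational homology handlebody $B$ with the same boundary, such that $H_1(\partial A;\Q)$ has the same kernel in $H_1(A;\Q)$ and in $H_1(B;\Q)$. A borromean surgery on a null Y-graph is an example. By Mayer--Vietoris, the Alexander modules before and after the surgery are the same quotient of the homology of the complement of the lifts of $A$. The forms agree too, since 2-chains can be refilled in the lifts of $B$. Hence the move acts on marked pairs.

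Let $\F^m_0(\Al,\bl)$ be the $\Q$-vector space with basis the marked pairs. Let $\F^m_n(\Al,\bl)$ be spanned by the \emph{brackets}
$$\Big[X;\frac{B_1}{A_1},\dots,\frac{B_n}{A_n}\Big]=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,X\Big(\big(\tfrac{B_i}{A_i}\big)_{i\in I}\Big)$$
of $n$ disjoint null LP-surgeries. Set $\G^m_n(\Al,\bl)=\F^m_n(\Al,\bl)/\F^m_{n+1}(\Al,\bl)$. An invariant has \emph{degree at most $n$} if it vanishes on $\F^m_{n+1}(\Al,\bl)$.

The following result gives $\G_0^m(\Al,\bl)\cong\Q$. For knots in $\Q$HS's, it is due to Moussard \cite{M2}.

\begin{theorem} \label{thzero}
Any two pairs marked by $(\Al,\bl)$ are related by a finite sequence of null LP-surgeries.
\end{theorem}

\subsection{Colored diagrams}

Extend $\bl$ once and for all to a hermitian form $\Al\times\Al\to\Q(t)/R$, by choosing a free complement of the torsion submodule and letting it pair trivially with $\Al$.

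A \emph{colored diagram} of degree $n$ is an unordered family of $n$ tripods, each with three ordered legs, together with:
\begin{itemize}
\item a color $\gamma_v\in\Al$ for each leg $v$,
\item a fraction $f_{vw}=\overline{f_{wv}}\in\Q(t)$ congruent to $\bl(\gamma_v,\gamma_w)$ modulo $R$, for all legs $v\neq w$.
\end{itemize}
The \emph{row} of $v$ is $(\gamma_v,(f_{vw})_{w\neq v})$. When we modify it, we modify the $f_{wv}$ accordingly. Two legs $v,w$ \emph{form an edge labelled $P\in R$} if $f_{vw}=P$ and all the other entries of their rows vanish, colors included.

\begin{definition}
The space $\A_n(\Al,\bl)$ is generated over $\Q$ by the colored diagrams of degree $n$, subject to the following relations.
\begin{itemize}
\item[(LV)] A diagram is $\Q$-linear in each row.
\item[(AS)] Exchanging two legs of a tripod changes the sign.
\item[(Hol)] Multiplying the three rows of a tripod by $t$, one after the other, has no effect.
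\item[(IHX)] If $v,w$ form an edge labelled $1$ between distinct tripods $(v,a,b)$ and $(w,c,d)$, then the sum over the cyclic permutations of $a,b,c$ is zero.
\item[(Br)] A diagram vanishes if one of its rows is $(0,(\overline{u(\gamma_w)})_w)$ for some $R$-linear map $u:\Al\to R$.
\end{itemize}
Let $\A_n^\aug(\Al,\bl)$ be the degree $n$ part of $\big(\bigoplus_k\A_k(\Al,\bl)\big)\otimes\Q[\bullet_p\,;\,p\text{ prime}]$, where each variable $\bullet_p$ has degree one.
\end{definition}

Applying (LV) at $v$ and then at $w$ gives a further relation:
\begin{itemize}
\item[(LD)] Adding $P\in R$ to $f_{vw}$ adds the diagram in which the rows of $v$ and $w$ are replaced by an edge labelled $P$.
\end{itemize}
When $\Al$ is torsion, (Br) follows from (LV). For knots in $\Q$HS's, $\A_n(\Al,\bl)$ is thus the space of unitrivalent diagrams of \cite{M4,AM} \emph{before} the quotient by automorphisms, written with all internal edges cut.

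\subsection{The graded space}

Our main result is the following.

\begin{theorem} \label{thmain}
Let $(\Al,\bl)$ be the Blanchfield module of any pair. There are invariants $Z_n\in\A_n(\Al,\bl)$ and $\nu_p\in\Z$ of marked pairs such that, for every $n\geq0$, the degree $n$ part of
$$Z^\aug=\Big(\sum_kZ_k\Big)\exp\Big(\sum_p\nu_p\bullet_p\Big)$$
has degree at most $n$ and induces an isomorphism
$$\G_n^m(\Al,\bl)\cong\A_n^\aug(\Al,\bl).$$
\end{theorem}

Thus the rational valued invariants of degree at most $n$ are exactly the linear functions of the terms of degree at most $n$ of $Z^\aug$. If $M$ is a $\Q$HS, then $\nu_p$ is the $p$-adic valuation of $|H_1(M;\Z)|$.

For an equivalence class $\mathcal C$ of marked pairs under null borromean surgeries, define $\G_n(\mathcal C)$ as above, using only these surgeries.

\begin{theorem} \label{thint}
For every such class $\mathcal C$ and every $n\geq0$, the invariant $Z_n$ induces an isomorphism $\G_n(\mathcal C)\cong\A_n(\Al,\bl)$.
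\end{theorem}

The knots in integral homology spheres marked by a fixed integral Blanchfield module form one such class, on which integral null LP-surgeries define the same filtration \cite{M2,AL}. So Theorems \ref{thmain} and \ref{thint} extend the two descriptions of $\G_1$ given in \cite[Theorems 2.14 and 2.18]{M3}.

\paragraph{Remark}
For knots in $\Q$HS's, $Z^\aug$ commutes by construction with the action of $Aut(\Al,\bl)$. Taking coinvariants in the isomorphism $\F_0^m/\F^m_{n+1}\cong\bigoplus_{k\leq n}\A_k^\aug$ gives the description of the unmarked graded space obtained in \cite{AM}.

\subsection{Degrees one and two}

In this subsection, $(\Al,\bl)$ comes from a knot in a $\Q$HS, so that $\Al$ is finite dimensional and $t-1$ is invertible on it. Let $t$ act diagonally on tensors, and set
$$\HA=\frac{\Lambda^3\Al}{(t-1)\Lambda^3\Al}.$$
Let $\delta$ be the normalized annihilator of $\Al$, and let $\phi$ be the equivariant triple intersection map of \cite{M3}. Define a linear map $\Psi$ on $\HA$, with values in the space of maps which contains $\phi$, by
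$$\Psi(\gamma_1\wedge\gamma_2\wedge\gamma_3)(\beta_1\otimes\beta_2\otimes\beta_3)=\sum_{\sigma\in\mathcal S_3}\varepsilon(\sigma)\prod_{j=1}^3\delta(t_j)\,\bl(\beta_j,\gamma_{\sigma(j)})(t_j).$$
Let $\mathcal Q$ be the quotient of $S^2\Lambda^2\Al$ by the image of $t-1$ and by the sums of $(a\wedge b)(c\wedge d)$ over the cyclic permutations of $a,b,c$.

\begin{proposition} \label{proplow}
We have $\A_1(\Al,\bl)=\HA$ and, up to a universal sign, $\phi=\Psi\circ Z_1$. If $\HA=0$, there is an $Aut(\Al,\bl)$-equivariant surjection $\A_2(\Al,\bl)\to\mathcal Q$.
\end{proposition}

We will deduce that $Z_2$ can distinguish two markings of the same knot when all triple intersections vanish.

The next formula replaces the bounds of \cite[Theorem 5.5]{M3}. To each Jordan block of $t$ on $\C\otimes\Al$, of size $m$ and eigenvalue $z$, attach $m$ symbols $(z,w)$, with $w=1-m,3-m,\dots,m-1$. Symbols from different blocks are regarded as distinct.

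\begin{proposition} \label{propdim}
The dimension of $\HA$ is the number of sets of three distinct symbols $(z_j,w_j)$ such that $z_1z_2z_3=1$ and $w_1+w_2+w_3\in\{0,1\}$.
\end{proposition}

\section{Surgery presentations} \label{secpres}

This section describes marked pairs by surgery and proves Theorem \ref{thzero}.

\subsection{Kirby calculus with markings}

Let $V=D^2\times S^1$ be the exterior of the trivial knot, so that $\tilde V=D^2\times\mathbb R$. A \emph{null link} is a framed oriented link $L=L_1\cup\dots\cup L_r$ in $V$ whose components are null-homotopic and come with lifts $\tilde L_i$. Surgery on $L$ gives a pair $V_L$. Let $W$ be the hermitian matrix of the $lk_e(\tilde L_i,\tilde L_j)$ in $\tilde V$, where the framing is used for $i=j$.

By Alexander duality, the first rational homology of the complement of all the lifts of $L$ is the free module $F=\bigoplus_iRx_i$ on the meridians. A knot $\ell$ has class $c(\ell)=\sum_ilk_e(\ell,\tilde L_i)x_i$ in $F$. The Alexander module of $V_L$ is the quotient of $F$ by the classes $\rho_i=\sum_jW_{ij}x_j$ of the parallels. So a marking is given by a surjection $\pi:F\to\Al$ whose kernel is generated by the $\rho_i$.

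Let $F_1$ be the preimage of the torsion submodule of $\Al$. It is a direct summand of $F$, spanned over $\Q(t)$ by the $\rho_i$. Since $W$ is hermitian, there is a unique hermitian form $g_1:F_1\times F_1\to\Q(t)$ such that
\begin{equation} \label{eqg}
g_1(\rho_i,c)=-\overline{c^i}.
\end{equation}
Its matrix is $-W^{-1}$ if $\det W\neq0$. Let $\ell,\ell'$ be knots with classes in $F_1$. If $Pc(\ell)=\sum a_i\rho_i$, then $P(\tau)\ell$ cobounds a chain with the corresponding combination of parallels, and these bound disks after the surgery. Hence the surgery adds $g_1(c(\ell),c(\ell'))$ to $lk_e(\ell,\ell')$, and $g_1$ induces $\bl$.

A \emph{presentation} is a hermitian matrix $W$ over $R$ together with a surjection $\pi:F\to\Al$, such that the rows $\rho_i$ generate $\ker\pi$ and $g_1$ induces $\bl$. A matrix $\Theta\in GL_r(R)$ is an \emph{isomorphism} from $(W,\pi)$ to $(W',\pi')$ if $W'=\overline\Theta{}^TW\Theta$ and $\pi'(c\Theta)=\pi(c)$ for all $c$.

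Renumbering or reorienting components, or changing their lifts, gives such an isomorphism. So does a handle slide of $L_1$ over $L_2$ along a band which joins $\tilde L_1$ to $\tilde L_2$: it sends $x_2$ to $x_1+x_2$ and fixes the other $x_i$. A \emph{stabilization} adds a split $\pm1$-framed trivial knot, on whose meridian $\pi$ vanishes. We call all these operations, their inverses, and isotopies, \emph{moves} on $(L,\pi)$.

We use the following case of a theorem of Habiro and Widmer, which extends one of Fenn and Rourke.

\begin{theorem}[{\cite[Theorem 2.2]{HW}}] \label{thHW}
Let $N$ be a compact connected oriented 3-manifold with connected non-empty boundary. Let $L$ and $L'$ be framed links which normally generate the same subgroup of $\pi_1(N)$, and assume that the quotient $\Pi$ satisfies $H_4(\Pi;\Z)=0$. If a homeomorphism $N_L\to N_{L'}$ fixes the boundary and commutes with the natural maps from the fundamental groups to $\Pi$, then $L$ and $L'$ are related by stabilizations, their inverses, and handle slides.
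\end{theorem}

This statement does not control the homeomorphism induced by the moves. We obtain the control we need by drilling.

\begin{lemma} \label{lemmaKirby}
Every marked pair is defined by some $(L,\pi)$, which is unique up to moves.
\end{lemma}

\begin{proof}
Take a framed link in $M\setminus K$ on which surgery turns $M$ into $S^3$. Passing a component through $K$ changes the value of $\alpha$ on it by $\pm1$, so we may assume that the link is null. Then $\alpha$ extends over the surgery. Next, unknot $K$ by surgeries on circles that have linking number zero with $K$. The dual link is a null link which defines $X$.

Let $(L,\pi)$ and $(L',\pi')$ define $X$. The two identifications of $\partial X$ with $\partial V$ may be assumed equal, since both respect the meridian and the longitude killed by $\alpha$. Choose disjoint framed arcs in $X$, with ends in a disk of $\partial X$, which close up in this disk to null loops whose lifts generate the Alexander module. We get two systems of arcs in $V$, disjoint from $L$ and $L'$ respectively. They are homotopic relative to their ends, because $\alpha$ is injective on $\pi_1(V)$.

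By stabilizing and sliding arcs over the new component, we can change a crossing of the arcs, or a framing, without changing their isotopy class in $X$. So, after moves, both systems are the same framed tangle $C\subset V$. In the same way, add to both links a $+1$-framed meridian of each arc.

Let $N$ be the exterior of $C$ in $V$. Both links now normally generate the kernel of $\pi_1(N)\to\pi_1(V)=\Z$. Both $N_L$ and $N_{L'}$ are the exterior of the arcs in $X$, and the natural maps to $\Z$ are given by $\alpha$. By Theorem \ref{thHW}, moves supported in $N$ take $(L,\pi)$ to $(L',\pi'')$ for some $\pi''$. They fix $\partial V\cup C$, so the markings $\pi''$ and $\pi'$ agree, up to a common power of $t$, on the lifts of our loops. These generate the Alexander module, and a power of $t$ is a change of lifts.
\end{proof}

\subsection{Degree zero}

We begin with an equivariant form of the theorem of Matveev and Murakami--Nakanishi on $\Delta$-moves; compare \cite{GR}.

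\begin{lemma} \label{lemmadelta}
Two null links with the same presentation $(W,\pi)$ define marked pairs related by null borromean surgeries.
\end{lemma}

\begin{proof}
Pull a point of each component to a fixed disk of $\partial V$, along a path prescribed by its lift, and open the component there. The two links become homotopic tangles with the same ends. So the second is obtained from the first by finger moves along disjoint arcs, each of which creates a clasp. Such a move has a sign and a type $(i,j,k)\sim(j,i,-k)$, meaning that its arc lifts to an arc from $\tilde L_i$ to $\tau^k\tilde L_j$. By \cite[Section 4.1]{Hab}, applied to claspers of degree one, the result depends up to $\Delta$-moves only on the algebraic number of moves of each type.

The type $(i,i,0)$ is realized by a move which does not change the unframed tangle. For any other type, the algebraic number is the variation of the coefficient of $t^k$ in $W_{ij}$, which is zero. So the tangles are related by $\Delta$-moves. A $\Delta$-move is a borromean surgery whose leaves are meridians of the link. It is null and it preserves $(W,\pi)$. The framings match at the end, since $W$ determines them.
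\end{proof}

\begin{proof}[Proof of Theorem \ref{thzero}]
A presentation with entries in $\Z[t^{\pm1}]$ is realized by a null link, obtained from a framed trivial link by finger moves. By Lemma \ref{lemmadelta}, it defines a class $[W,\pi]$ of marked pairs modulo null LP-surgeries. This class is unchanged by the isomorphisms that come from moves.

It is also unchanged by $\Theta=\mathrm{diag}(d,1,\dots,1)$, for a positive integer $d$. Indeed, let $y$ be a 0-framed meridian of $L_1$, with a thin neighborhood $A$. Let $z$ be a 0-framed knot, null-homotopic in $A$, which winds $d$ times negatively around $y$. Surgery on $y\cup z$ imposes $x_1=dx_z$ and $dx_y=0$, so it is a null LP-surgery on $A$. Now slide $z$ over $L_1$, $d$ times, to free it from $y$, and cancel $L_1$ against $y$. The resulting presentation is the image of $(W,\pi)$ under $\Theta$.

For an arbitrary presentation, we may therefore set $[W,\pi]=[N^2W,\pi/N]$, where $N$ is a sufficiently divisible integer. Since $R$ is Euclidean, the matrices considered so far generate $GL_r(R)$. Hence $[W,\pi]$ is invariant under all isomorphisms.

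It is also invariant under direct sum with a hermitian matrix $U$ invertible over $R$. If $U$ is constant, diagonalize it; the operation is then a connected sum with lens spaces. In general, $U$ becomes congruent to a constant matrix after adding hyperbolic planes, because $L_0(\Q[t^{\pm1}])=L_0(\Q)$ \cite{Ran}.

It remains to see that any two presentations $(W,\pi)$ and $(W',\pi')$ become isomorphic after such sums. The argument is the classical one for linking forms. Lifting a fixed basis of a free complement of the torsion of $\Al$ splits off the same zero block from both presentations. So we may assume that $W$ and $W'$ are non-singular. Set $g=-W^{-1}$ and $g'=-W'^{-1}$, and choose $\theta:F\to F'$ with $\pi'\theta=\pi$. The form $q=g-\theta^*g'$ has values in $R$. Put
$$F''=F'\oplus F\oplus F,\qquad g''=g'\oplus\begin{pmatrix}q&I\\ I&0\end{pmatrix},\qquad\pi''=\pi'\oplus0.$$
This corresponds to the sum of $W'$ and an invertible matrix. The map $\iota(c)=(\theta c,c,0)$ is an isometric embedding of $F$, and $\pi''\iota=\pi$.

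Any element of $F''$ is congruent modulo $\iota F$ to some $k\in\ker\pi''$. The form $g''(k,\iota\,\cdot)$ has values in $R$, so by (\ref{eqg}) it equals $g(\rho,\cdot)$ for some $\rho\in\ker\pi$. Then $k-\iota\rho$ lies in $\ker\pi''$ and is orthogonal to $\iota F$. Hence $F''$ is the orthogonal sum of $\iota F$ and of a submodule of $\ker\pi''$. The matrix carried by this submodule has trivial cokernel, so it is invertible.
\end{proof}

\section{Integration with a singular matrix} \label{secint}

In this section, we fix a presentation $(W,\pi)$ and we define an integral with values in $\prod_n\A_n(\Al,\bl)$.

\subsection{A second description of the diagrams}

A \emph{propagator} is a hermitian form $g:F\times F\to\Q(t)$ which extends $g_1$ and reduces to $\bl(\pi\,\cdot,\pi\,\cdot)$ modulo $R$. To get one, write $F=F_1\oplus F_0$ and lift the missing values of $\bl$ on an adapted basis.

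An \emph{$F$-coloring} of $n$ tripods consists of colors $c_v\in F$ and of elements $\lambda_{vw}=\overline{\lambda_{wv}}\in R$ for $v\neq w$. Rows and edges are defined as before. Let $\langle c,\lambda\rangle\in\A_n(\Al,\bl)$ be the class of the diagram
$$\gamma_v=\pi(c_v),\qquad f_{vw}=\lambda_{vw}+g(c_v,c_w).$$
A \emph{parallel row} is an $R$-linear combination of the rows $(\rho_i,(\overline{c_w^i})_w)$.

\begin{lemma} \label{lemmaF}
The class $\langle c,\lambda\rangle$ does not depend on the propagator. It identifies $\A_n(\Al,\bl)$ with the space generated by the $F$-colorings, modulo (LV), (AS), (Hol), (IHX) and the vanishing of every $F$-coloring that has a parallel row.
\end{lemma}

\begin{proof}
Two propagators differ by a hermitian form $q$ with values in $R$, which vanishes on $F_1\times F_1$. Write $c=c_1+c_0$ according to $F=F_1\oplus F_0$, and set $h(c,c')=q(c_1,c'_0)+\frac12q(c_0,c'_0)$. Then $q(c,c')=h(c,c')+\overline{h(c',c)}$, and $h(c,\cdot)$ vanishes on $\ker\pi$. So we pass from one diagram to the other by adding $(0,(h(c_v,c_w))_w)$ to the row of each leg $v$ in turn. By (LV) and (Br), this has no effect.

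Since $W$ is hermitian, the parallel rows are the rows
$$r_u=\Big(\sum_j\overline{u(\rho_j)}\,x_j,\ \big(\overline{u(c_w)}\big)_w\Big),\qquad u\in\mathrm{Hom}_R(F,R).$$
Set $u_i(c)=c^i+g(c,\rho_i)$. This linear form has values in $R$, and it vanishes on $\ker\pi$ by (\ref{eqg}). The row $(\rho_i,(\overline{c^i_w})_w)$ is sent to $(0,(\overline{u_i(c_w)})_w)$. Hence parallel rows are sent to rows as in (Br), and $\langle c,\lambda\rangle$ satisfies all the listed relations.

For the inverse map, lift each $\gamma_v$ to some $c_v$ and set $\lambda_{vw}=f_{vw}-g(c_v,c_w)$. Changing the lift at $v$ adds to its row a combination of the rows
$$\big(\rho_i,(-g(\rho_i,c_w))_w\big)=\big(\rho_i,(\overline{c_w^i})_w\big)-r_{u_i},$$
which are parallel. So the lifts do not matter. With the obvious lifts, (LV), (AS), (Hol) and (IHX) are respected, and the row in (Br) becomes $r_{u\circ\pi}$.
\end{proof}

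\subsection{Gaussians}

We recall the \emph{beaded diagrams} of \cite{GK}. They are unitrivalent graphs with oriented trivalent vertices, legs colored by the $x_i$, and oriented edges labelled in $R$. They are multilinear in the labels, and reversing an edge conjugates its label. Multiplying by $t$ the three half-edges leaving a trivalent vertex has no effect. One also imposes AS, and IHX at edges labelled $1$. The \emph{degree} is the number of trivalent vertices, and a \emph{strut} is a component of degree zero. If the edge pointing to a leg $x_i$ is labelled $P$, we also say that this leg has color $Px_i$. By linearity, this allows colors in $F$.

View $W$ as the sum of the struts from $x_i$ to $x_j$ labelled $W_{ij}$. A \emph{Gaussian} with matrix $W$ is a series $G=e^{W/2}H$, where the product is the disjoint union, and $H$ has no struts and finitely many terms in each degree.

Cutting the internal edges of a diagram without struts gives an $F$-coloring. Each cut edge gives two legs which form an edge with the same label, the original legs keep their colors, and the other $\lambda_{vw}$ are zero. We define $\int G$ by applying $\langle\cdot,\cdot\rangle$ to $H$ term by term.

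If a diagram has one extra leg $*$, let $\partial_{x_i}$ denote the sum of the ways of gluing $*$ to a leg colored $x_i$, multiplying the labels along the new edge.

\begin{lemma} \label{lemmaint}
The integral has the following properties.
\begin{enumerate}
\item It is invariant under isomorphisms of presentations.
\item If $G^*=e^{W/2}H^*$ is a Gaussian in which each diagram of $H^*$ has one extra leg $*$, then $\int\partial_{x_i}G^*=0$.
\item Split the colors into two families $x$ and $y$, and assume that the block $W_y$ is invertible over $R$. Let $\int G\,dy$ be obtained by erasing the factor $e^{W_y/2}$ and gluing all the $y$-legs in pairs, in all ways, with labels $-W_y^{-1}$. It is a Gaussian with matrix $W'=W_x-W_{xy}W_y^{-1}W_{yx}$. If $W'$ is equipped with the restriction of $\pi$, then $\int G=\int\left(\int G\,dy\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An isomorphism carries propagators to propagators.

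(2) Gluing $*$ to a strut of $e^{W/2}$ amounts to giving it the color $\rho_i$. Gluing it to a leg $w$ of $H^*$ creates an edge labelled $\overline{c^i_w}$. By (LV) and (LD), the sum of these terms is the $F$-coloring in which $*$ has the row $(\rho_i,(\overline{c_w^i})_w)$. It vanishes by Lemma \ref{lemmaF}.

(3) Let $\theta$ fix the $x$'s and send $y$ to $-W_y^{-1}W_{yx}x$. The mixed struts glued to one another change $e^{W_x/2}$ into $e^{W'/2}$. In the remaining factor, some $y$-legs of $H$ are glued in pairs with $-W_y^{-1}$, and $\theta$ is applied to the others. On the other hand, the unipotent map $c\mapsto(\theta c,c_y)$ is an isomorphism from $(W,\pi)$ to $(W'\oplus W_y,\pi|_x\oplus0)$. So if $g'$ is a propagator for $W'$, then
$$g(c,c')=g'(\theta c,\theta c')-c_yW_y^{-1}\,\overline{c'_y}{}^T$$
is one for $W$. Expanding the second term by (LD) gives the same sum over pairs of legs.
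\end{proof}

\subsection{Non-linear substitutions}

Let $P=(P_x)$ be a family of Lie series in some colors $a,b,\dots$, indexed by new colors $x$. Draw each Lie monomial of $P_x$ as a binary tree with trivial labels and with root colored $x$. Let $P_*G$ be the sum of the ways of gluing the legs of $G$ colored $a,b,\dots$ bijectively to the tips with the same colors in $\exp(\sum_xP_x)$. Other colors are unaffected.

Non-linear trees add trivalent vertices, and the legs that are not glued to such trees undergo a linear substitution $\theta$. Hence
\begin{equation} \label{eqsub}
P_*\big(e^{W/2}(H_n+\cdots)\big)=e^{\theta W/2}(\theta H_n+\cdots)
\end{equation}
is a Gaussian. Here $H_n$ has degree $n$, and the dots stand for terms of higher degree.

\begin{lemma} \label{lemmasub}
Let $G$ be a Gaussian. In each of the following cases, the two substitutions produce Gaussians with the same matrix. If this matrix belongs to a presentation, they have the same integral.
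\begin{enumerate}
\item $P_x=\log(e^ae^b)$ and $P_x=\log(e^be^a)$.
\item $(P_x,P_y)=(\log(e^ae^b),b)$ and $(P_x,P_y)=(a+b,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We join the substitutions by a family $P^s$ with constant linear part, polynomial in $s$ in each degree. The derivative of $P^s_*G$ is obtained by multiplying the exponential by $\frac d{ds}P^s_x$ before gluing. Let $G^*$ be obtained by multiplying instead by a series $T^*$ of non-linear trees, with root $x$ and one tip $*$ left free. By Lemma \ref{lemmaint}(2), it suffices to choose $T^*$ so that the derivative is $\partial_xG^*$ or $\partial_yG^*$.

(1) Take $P_x^s=e^{-s\,\mathrm{ad}\,a}\log(e^ae^b)$, whose derivative is $[P^s_x,a]$, and $T^*=[*,a]$. In $\partial_xG^*$, gluing $*$ to the root of another tree gives the derivative. Gluing it to the root of $T^*$ gives a loop labelled $1$, which vanishes by AS.

(2) Write $\log(e^ae^b)=a+b+T$, and take $P^s=(a+b+sT,b)$. Each monomial of $T$ contains the letter $b$; replace one occurrence by $*$ to define $T^*$. The $y$-legs of $G^*$ are exactly the $b$-legs of $G$ that are not glued to a tree with root $x$. So $\partial_yG^*$ is the derivative.
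\end{proof}

\section{Construction of the invariant} \label{secZ}

In this section, we define $Z$ and the $\nu_p$, and we prove their invariance.

Let $\hat Z$ be the Kontsevich integral of framed parenthesized tangles \cite{LM1}, built from an even rational associator. It is multiplicative and group-like. Its value on a cap or a cup is $\nu^{1/2}$, where $\nu$ is its value on the trivial knot. It commutes with orientation reversal, and with the doubling $\Delta$ of any component \cite{LM2}.

Let $\chi$ be the symmetrization isomorphism from diagrams with colored legs to diagrams on intervals \cite{BN}. Under $\chi$, concatenating two intervals $a$ and $b$ is the substitution $\log(e^ae^b)$ \cite[Section 5]{BGRT}, and doubling $b$ is the substitution $(b,b)$. These formulas and the inverse of $\chi$ only involve gluing trees to the legs, so they also hold for beaded diagrams. The intervals themselves will carry no labels.

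Write a null link $L$ as a cyclic product of elementary parenthesized tangles, or \emph{slices}, stacked along $S^1$. Put a dot on each component, between two slices. Lift each slice to $\tilde V$ and take its value under $\hat Z$, labelling by $t^k$ the legs which land on $\tau^k\tilde L_i$. Another lift of the slice multiplies all these labels by the same power of $t$, which has no effect. Multiply these values, insert $\nu$ on each component, cut at the dots and apply $\chi^{-1}$. Call the result $G_L$.

Since $\hat Z$ is group-like, each slice gives a Gaussian. By (\ref{eqsub}), $G_L$ is a Gaussian, and this remains true if we use several dots on a component. Each crossing contributes half a strut, with its sign, so the matrix of $G_L$ is $W$.

Let $\Omega_\pm$ be the series $\int G\,dy$ of the $\pm1$-framed trivial knot. It is an invertible series of diagrams without legs or labels, and such diagrams act on $\prod_n\A_n(\Al,\bl)$ by disjoint union. Let $\sigma_\pm$ be the numbers of positive and negative eigenvalues of $W(1)$. Set
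$$Z(L,\pi)=\Omega_+^{-\sigma_+}\,\Omega_-^{-\sigma_-}\int G_L,$$
and let $Z_n$ be its degree $n$ part.

To define $\nu_p$, fix a basis of $\Al/(t-1)\Al$. At $t=1$, $\pi$ gives a surjection $\Q^r\to\Al/(t-1)\Al$. Form a basis of $\Q^r$ from a basis of its kernel and lifts of the fixed basis, and let $\Theta$ express the $x_i$ in this basis. Then $\Theta^TW(1)\Theta=W_1\oplus0$ with $W_1$ invertible, and the number
$$o(W,\pi)=\frac{|\det W_1|}{(\det\Theta)^2}$$
depends neither on the lifts nor on the basis of the kernel. It is unchanged by moves, and it equals $|H_1(M;\Z)|$ for a $\Q$HS. Let $\nu_p$ be its $p$-adic valuation.

The next lemma is the handle slide formula of \cite{LMMO}. We include a proof which keeps track of dots and labels.

\begin{lemma} \label{lemmaslide}
Let $L'$ be obtained by sliding $L_1$ over $L_2$, and call $a$ and $b$ the colors of $L_1$ and $L_2$. For suitable slices, dots, orientations and lifts, $G_{L'}=P_*G_L$ with $P=(\log(e^ae^b),b)$.
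\end{lemma}

\begin{proof}
Arrange that the band is short and joins $\tilde L_1$ to $\tilde L_2$, at a level where the two strands read $(\downarrow\uparrow)$, with $L_1$ on the left. Put both dots there. We get $L'$ by doubling $L_2$ and inserting, on $(\downarrow(\uparrow\uparrow))$, a tangle $T_\cap$ which caps the two left strands, followed by a tangle $T_\cup$ which recreates them with a cup. Regard $\epsilon=\hat Z(T_\cap)$ and $\kappa=\hat Z(T_\cup)$ as diagrams on two intervals, the second being the vertical strand. We claim that
\begin{equation} \label{eqek}
\kappa\epsilon=\epsilon\kappa=\Delta(\nu)\,(1\otimes\nu^{-1}).
\end{equation}

Two nested caps on $((\downarrow\downarrow)(\uparrow\uparrow))$ form the double of a cap, with value $\Delta(\nu^{1/2})$. They are also the product of a change of parentheses to $(\downarrow(\downarrow(\uparrow\uparrow)))$, of $T_\cap$, and of a cap. The same holds for cups. Compose the cups with the caps, and cut the two upward strands in the middle. The two changes of parentheses are mutually inverse, and their legs on the upward strands are doubled legs. In a diagram on two intervals, a doubled leg can be moved from the end of the intervals to their beginning, by the invariance argument of \cite[Lemma 3.1]{BN}. So these two factors cancel, and $\Delta(\nu)=\epsilon\,(1\otimes\nu)\,\kappa$. As $\Delta(\nu)$ and $1\otimes\nu$ are central and $\epsilon$ is invertible, (\ref{eqek}) follows.

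Put the dot of $L_1'$ at the end of the cap, and the dot of $L_2'$ between $T_\cap$ and $T_\cup$. Along the doubled component we read $\kappa$, the doubled legs of $L_2$, and $\epsilon$, with the inserted factor $1\otimes\nu$. A diagram without labels on two parallel strands commutes with doubled legs. By (\ref{eqek}), we thus get the double of $L_2$ with its factor $\nu$, and the first copy is appended to $L_1$.
\end{proof}

\begin{proposition}
The series $Z(L,\pi)$ depends only on the marked pair.
\end{proposition}

\begin{proof}
Consider two positions of the dot on one component. Cutting at both gives two intervals $a$ and $b$, which are concatenated in the two possible orders. By Lemma \ref{lemmasub}(1), $Z$ does not depend on the dots.

Two decompositions into slices of isotopic null links are related by local relations, each of which replaces a tangle without closed components by an isotopic one. Once the dots are moved out of this tangle, $G_L$ is unchanged. Indeed, all the legs on one arc of the tangle receive the same label, so the labelling respects the STU relation.

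Changes of numbering, orientation and lifts are covered by Lemma \ref{lemmaint}(1). For a handle slide, combine Lemma \ref{lemmaslide}, Lemma \ref{lemmasub}(2) and Lemma \ref{lemmaint}(1). By Lemma \ref{lemmaint}(3), a stabilization multiplies the integral by $\Omega_\pm$, and it increases $\sigma_\pm$ by one. We conclude with Lemma \ref{lemmaKirby}.
\end{proof}

\section{Variation under null LP-surgeries} \label{secvar}

In this section, we compute the first term of $Z^\aug$ on a bracket.

Call an LP-surgery \emph{elementary} if it is a connected sum with a $\Q$HS, a surgery on a standard solid torus, or a borromean surgery. By \cite[Theorem 1.15]{M1}, every LP-surgery is a sequence of elementary surgeries and of their inverses, performed inside the handlebody. Telescoping in each entry of a bracket, and using $[X;\frac BA,\dots]=-[X(\frac BA);\frac AB,\dots]$, we see that the brackets of $n$ elementary null surgeries span $\F_n^m(\Al,\bl)$.

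Let $(L,\pi)$ define $X$, and let $\Gamma$ be a family of disjoint null Y-graphs in $X$. Isotope it into $V\setminus L$, and lift each Y-graph. The lifted leaves $\ell_v$ define an $F$-coloring
\begin{equation} \label{eqcol}
c_v=c(\ell_v),\qquad\lambda_{vw}=lk_e(\ell_v,\ell_w)\ \text{ in }\tilde V.
\end{equation}
We set $\langle\Gamma\rangle=\langle c,\lambda\rangle$.

\begin{proposition} \label{propvar}
On $\F^m_n(\Al,\bl)$, the series $Z^\aug$ has no term of degree less than $n$. Consider the bracket of a family $\Gamma$ of $k$ null Y-graphs and of connected sums with lens spaces $L(p_j,1)$, for primes $p_1,\dots,p_{n-k}$. Its term of degree $n$ is $\pm\langle\Gamma\rangle\prod_j\bullet_{p_j}$, where the sign depends only on $n$ and $k$.
\end{proposition}

\begin{proof}
Consider $n$ disjoint elementary null surgeries, on handlebodies that we isotope into $V\setminus L$. For each handle, add to $L$ its core $\ell$ and a 0-framed meridian $m$ of $\ell$, lifted within a fixed lift of the handlebody. These pairs cancel, so the enlarged link $L^0$ still defines $X$.

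The $j$-th surgery now amounts to replacing a trivial tangle in a ball, made of arcs of the $m$'s, by a tangle $T_j$. This tangle consists of a string link and of a framed link $J_j$ with non-singular linking matrix $W_{J_j}$. After surgery on $J_j$, the string link has zero linking matrix. Let us check this in each case.
\begin{itemize}
\item For a connected sum, $T_j=J_j$ is a surgery link of the $\Q$HS.
\item For a solid torus, the core is isotopic to a meridian of $m$ after surgery on $\ell\cup m$. So the solid torus is the exterior of an arc of $m$ in a ball. Its replacement is the exterior of an arc in a rational homology ball, and the LP condition says that this arc has framing zero.
\item For a borromean surgery, the three inner components of the surgery link are obtained from the $m$'s by inserting a borromean string link. Here $J_j$ is empty, and we use the same $T_j$ for all Y-graphs.
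\end{itemize}

Insert $\nu$ on the components of $J_j$ in $\hat Z(T_j)$, apply $\chi^{-1}$, and integrate over the colors of $J_j$. Multiply by the powers of $\Omega_\pm$ given by $W_{J_j}$, and by $\exp(\sum_pv_p(\det W_{J_j})\bullet_p)$, where $v_p$ is the $p$-adic valuation. Call the result $\zeta_j$. Its matrix is the linking matrix of the string link after surgery, which is zero. So $1-\zeta_j$ has no struts, and it starts in degree at least one. For the lens space $L(p,1)$, it starts with $-\bullet_p$. For a borromean surgery, it starts with $\pm$ the tripod, whose coefficient is the triple linking number up to sign \cite{HM}.

Let $G^{out}$ be the Gaussian of the part of $L^0$ outside the balls, and let $P$ be the substitution which concatenates the arcs. Integration over the colors of the $J_j$ commutes with $P_*$, since these operations act on different legs. The unipotent isomorphism in the proof of Lemma \ref{lemmaint}(3) shows that each block $W_{J_j}$ contributes additively to $\sigma_\pm$ and to the $\nu_p$. Once the $J_j$ are integrated out, all the terms of the bracket have the presentation of $L^0$. So Lemma \ref{lemmaint}(3) shows that the value of $Z^\aug$ on the bracket is
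$$\int P_*\Big(G^{out}\prod_{j=1}^n(1-\zeta_j)\Big),$$
up to a normalizing factor with constant term $1$. By (\ref{eqsub}), it starts in degree at least $n$.

In the situation of the second assertion, the first term is $\pm\prod_j\bullet_{p_j}$ times $k$ tripods colored by the meridians of the $m_v$. Apply Lemma \ref{lemmaint}(3) to the colors of the $\ell_v$ and $m_v$. If $\lambda$ is the equivariant linking matrix of the $\ell_v$, then
$$W_y=\begin{pmatrix}\lambda&I\\ I&0\end{pmatrix},\qquad-W_y^{-1}=\begin{pmatrix}0&-I\\ -I&\lambda\end{pmatrix},$$
and $\theta$ sends the meridian of $m_v$ to $-c(\ell_v)$. So the tripods give $\langle-c,\lambda\rangle=(-1)^{3k}\langle\Gamma\rangle$.
\end{proof}

\section{Description of the graded space} \label{secG}

In this section, we prove Theorems \ref{thmain} and \ref{thint}. We write $\G_n=\F_n/\F_{n+1}$ for either $\G_n^m(\Al,\bl)$ or $\G_n(\mathcal C)$.

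\subsection{Borromean brackets}

Let $A$ be a standard handlebody. Filter by borromean brackets the rational span of the manifolds obtained from $A$ by borromean surgeries, up to homeomorphisms which fix the boundary. We use the following facts of clasper calculus; see \cite[Sections 2 and 4]{GGP}, \cite{Gar} and \cite[Section 7]{CHM}.
\begin{itemize}
\item[(C1)] If a leaf of a Y-graph bounds a disk, compatible with its framing and otherwise disjoint from the graph, then the surgery is trivial.
\item[(C2)] There is a linear map $\Lambda^3H_1(A;\Q)\to\F_1(A)/\F_2(A)$ which sends $[\ell_1]\wedge[\ell_2]\wedge[\ell_3]$ to the bracket of any Y-graph with leaves $\ell_1,\ell_2,\ell_3$.
\item[(C3)] Consider two Y-graphs with leaves $(v,a,b)$ and $(w,c,d)$, where $v\cup w$ is a Hopf link in a ball disjoint from the other leaves. The sum of the three brackets obtained by permuting $a,b,c$ cyclically lies in $\F_3(A)$.
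\end{itemize}
Suppose that $A$ is null in $X$ and disjoint from $k$ other null Y-graphs. Gluing into $X$ and taking the bracket with these Y-graphs maps $\F_j(A)$ to $\F_{j+k}$. This is well defined on marked pairs, because a homeomorphism supported in $A$ fixes the curves outside $A$, whose lifts generate the Alexander module.

A \emph{leaf system} $\ell=(\ell_v)$ consists of $n$ ordered triples of oriented knots in $\tilde X$, whose union projects injectively to $X$. Join each triple by a tripod in $\tilde X$, in general position, and thicken it compatibly with the orientations and the order. This projects to a family $\Gamma$ of $n$ disjoint null Y-graphs, and every such family arises in this way. Let $\varphi(\ell)\in\G_n$ be the class of $[X;\Gamma]$.

\begin{lemma} \label{lemmaleaf}
The class $\varphi(\ell)$ depends only on the leaf system, and it is antisymmetric in each triple. Fix all the leaves but $\ell_v$, and let $\tilde Y\subset\tilde X$ be the complement of all their translates. Then $\varphi(\ell)$ is a linear function of $[\ell_v]\in H_1(\tilde Y;\Q)$.
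\end{lemma}

\begin{proof}
A connected graph in $\tilde X$ which projects injectively has a null handlebody as a neighborhood in $X$. In general position, a triple of leaves with two choices of tripods is such a graph, disjoint from the other Y-graphs. So (C2) gives the first assertion.

Let $\ell^a$ be finitely many possible choices for $\ell_v$, with $\sum_ar_a[\ell^a]=0$ in $H_1(\tilde Y;\Q)$. Write $\sum_ar_a\ell^a=\sum_js_j\partial D_j$, where the $D_j$ are small triangles of a triangulation of $\tilde Y$. After a small move of the vertices, the union of the $\ell^a$ and of the $\partial D_j$ projects injectively, and so does each $D_j$. Add the other two leaves of the triple, and arcs, to get a connected graph which projects injectively. Choose the other tripods away from it. Then (C2) gives $\sum_ar_a\varphi(\ell^a)=\sum_js_j\varphi(\partial D_j)$. Each $\varphi(\partial D_j)$ vanishes by (C1), since we may compute it with tripods that miss the projection of $D_j$.
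\end{proof}

\begin{lemma} \label{lemmaphi}
Let $(L,\pi)$ define $X$. There is a linear map $\varphi:\A_n(\Al,\bl)\to\G_n$ such that $\varphi\langle\Gamma\rangle=[X;\Gamma]$ for every family $\Gamma$ of $n$ disjoint null Y-graphs.
\end{lemma}

\begin{proof}
Consider leaf systems over $V\setminus L$, with their $F$-colorings (\ref{eqcol}). By Alexander duality, the row of $v$ is the homology class of $\ell_v$ in the complement, in $\tilde V$, of the lifts of $L$ and of the translates of the other leaves. By Lemma \ref{lemmaleaf}, $\varphi(\ell)$ is a linear function of this row when the other leaves are fixed.

Let $\ell$ and $\ell'$ have the same $F$-coloring $(c,\lambda)$. Isotope $\ell'$ so that the projections of the two systems are disjoint. Pushing a finger of $\ell'_v$ through $\tau^k\ell_w$ is an isotopy of $\ell'$. It adds $\pm t^k$ to $lk_e(\ell'_v,\ell_w)$ and changes no other linking number. So we can arrange that $lk_e(\ell'_v,\ell_w)=\lambda_{vw}$ for all $v\neq w$. Now replace the $\ell_v$ by the $\ell'_v$, one at a time. No row changes, so $\varphi(\ell)=\varphi(\ell')$.

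Every $F$-coloring with coefficients in $\Z[t^{\pm1}]$ is realized by finger moves on a trivial link. We thus get a function $\varphi(c,\lambda)$ of these colorings, additive in each row. Extend it to all $F$-colorings by $\varphi(c,\lambda)=N^{-3n}\varphi(Nc,N^2\lambda)$, for $N$ sufficiently divisible.

It remains to check the relations of Lemma \ref{lemmaF}. We have (LV) and (AS). Translating a triple by $\tau$ does not change $\Gamma$, which gives (Hol). For (IHX), realize the edge by a small Hopf link, join it by arcs in $\tilde X$ to the other four leaves involved, and apply (C3) in a neighborhood. Finally, the row $t^k(\rho_i,(\overline{c^i_w})_w)$ is realized by a parallel of $\tau^k\tilde L_i$. This parallel bounds a disk in $\tilde X$ which misses the other leaves, so $\varphi$ vanishes.
\end{proof}

\begin{lemma} \label{lemmabase}
The image of $\varphi$ contains all the borromean brackets in $\G_n$, whatever their base pair.
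\end{lemma}

\begin{proof}
By Theorem \ref{thzero}, or by the definition of $\mathcal C$, it suffices to compare two pairs $X'$ and $X'(\frac BA)$ related by one surgery. Let $\ell$ be a leaf system in $\tilde X'$. After an isotopy, each leaf has a point outside the lifts of $A$. The space $H_1(\tilde Y;\Q)$ of Lemma \ref{lemmaleaf} is then generated by curves outside these lifts, namely generators of the Alexander module and meridians of the leaves. So we can replace the leaves, one at a time, by leaves which miss the lifts of $A$, multiplying $\varphi(\ell)$ by a non-zero integer. We can also choose the tripods outside. Then
$$[X';\Gamma]-[X'(\tfrac BA);\Gamma]=[X';\Gamma,\tfrac BA]\in\F_{n+1}.$$
By symmetry, the brackets based at the two pairs span the same subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thint}]
The map $\varphi:\A_n(\Al,\bl)\to\G_n(\mathcal C)$ is onto by Lemma \ref{lemmabase}. By Proposition \ref{propvar}, $Z_n$ is defined on $\G_n(\mathcal C)$, and $Z_n\circ\varphi=\pm\mathrm{id}$ on the elements $\langle\Gamma\rangle$, which span $\A_n(\Al,\bl)$. Hence both maps are isomorphisms.
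\end{proof}

\subsection{Surgeries of genus zero and one}

The remaining surgeries are treated as in \cite[Section 7.3]{M3}. We need \cite[Corollary 5.10]{M1}: a rational valued invariant of framed rational homology solid tori, of degree at most one for LP-surgeries, is zero if it vanishes on the standard solid torus $T_0$ and on $T_0\sharp L(p,1)$ for every prime $p$.

\begin{proof}[Proof of Theorem \ref{thmain}]
The operators $\delta_p:X\mapsto X-X\sharp L(p,1)$ commute, and they map $\F_{n-1}$ to $\F_n$. Extend $\varphi$ to $\A_n^\aug(\Al,\bl)$ by letting $\bullet_p$ act as $\delta_p$. We show by induction on $n$ that this map is onto. For $n=0$, this is Theorem \ref{thzero}.

Let $\mu$ be a linear form on $\G_n$ which vanishes on the image. It vanishes on borromean brackets by Lemma \ref{lemmabase}, and on each $\delta_p\G_{n-1}$ by induction. Any other bracket of elementary surgeries has the form $[X;\frac T{T_0},\dots]$, since a connected sum can be performed inside a small solid torus. Fix the other $n-1$ surgeries. Then $T\mapsto\mu([X;\frac T{T_0},\dots])$ has degree at most one, and it vanishes on $T_0$ and on the $T_0\sharp L(p,1)$. So it is zero, and $\mu=0$.

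By Proposition \ref{propvar}, the degree $n$ part of $Z^\aug$ is defined on $\G_n$. Its composition with $\varphi$ is $\pm\mathrm{id}$ on each summand $\A_k(\Al,\bl)\otimes\prod_j\bullet_{p_j}$. Hence both maps are isomorphisms.
\end{proof}

\section{Low degrees} \label{seclow}

In this section, $(\Al,\bl)$ comes from a knot in a $\Q$HS, and we prove Propositions \ref{proplow} and \ref{propdim}.

\begin{proof}[Proof of Proposition \ref{proplow}]
A single tripod in which two legs form an edge is a linear function of the third color. This function is $t$-invariant by (Hol), so it vanishes, because $t-1$ is onto. By (LD), a diagram of degree one therefore depends only on its colors. This gives $\A_1(\Al,\bl)=\HA$.

By \cite[Propositions 2.5 and 2.13]{M3}, $\phi$ has degree at most one, and surgery on a null Y-graph $\Gamma$ adds $\Psi\langle\Gamma\rangle$ to it. It is unchanged by connected sums, since the chains which define it can avoid the lifts of a small ball. So, for the appropriate sign, $\phi\pm\Psi\circ Z_1$ vanishes on $\F_1^m(\Al,\bl)$ and is constant. It changes sign when $\xi$ is replaced by $-\xi$, hence it is zero.

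Now assume $\HA=0$. Let $\E$ be spanned by the diagrams of degree two with ordered tripods, modulo (LV) and (AS). Let $t_1$ and $t_2$ be the operations of (Hol) on the two tripods. Let $\E'$ be the kernel of the surjection $\E\to\Lambda^3\Al\otimes\Lambda^3\Al$ which forgets the $f_{vw}$. Since $\HA=0$ and $\Al$ is finite dimensional, $t_1-1$ is bijective on $\E/\E'$. By the snake lemma, $\E'$ and $\E$ have the same $t_1$-coinvariants. The (IHX) relations lie in $\E'$. So $\A_2(\Al,\bl)$ is the quotient of $\E'$ by (Hol), (IHX) and the exchange of the tripods.

For a leg $v$, let $\hat\gamma_v$ be the exterior product of the two colors which follow it in the cyclic order of its tripod. Send a diagram to
$$\sum_{v,w}\hat\gamma_v\otimes f_{vw}\otimes\hat\gamma_w\in\Lambda^2\Al\otimes\Q(t)\otimes\Lambda^2\Al,$$
where $v$ runs over the first tripod and $w$ over the second. This defines a linear map on $\E$. Modulo $R$, it depends only on the colors, so it sends $\E'$ into $\Lambda^2\Al\otimes R\otimes\Lambda^2\Al$. Compose it with $a\otimes t^k\otimes b\mapsto a\cdot(t^kb)\in\mathcal Q$. The resulting map on $\E'$ respects the three relations, and it is equivariant. It is onto, because two tripods joined by an edge labelled $1$ give any generator $(a\wedge b)(c\wedge d)$.
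\end{proof}

\begin{proof}[Proof of Proposition \ref{propdim}]
On $\C\otimes\Al$, write $t=s\exp(e)$, with $s$ semisimple, $e$ nilpotent and $se=es$. Make each Jordan block an irreducible $\mathfrak{sl}_2$-module with raising operator $e$. The symbols $(z,w)$ then index a basis of vectors of weight $w$ on which $s$ acts by $z$.

On $\C\otimes\Lambda^3\Al$, the map $t-1$ is invertible on the eigenspaces of $s$ for the eigenvalues other than $1$. On the fixed space of $s$, it has the same image as $e$. So its cokernel has one dimension for each irreducible summand of this fixed space. Each such summand contains exactly one line of weight $0$ or $1$.
\end{proof}

\paragraph{Examples}
\begin{enumerate}
\item For $\Al=R/((t+1+t^{-1})^m)$ and $m=3,4,5,6,7$, we get $\dim\HA=2,2,4,6,10$. For $m=7$, each of the two roots contributes the five sets of weights $\{0,\pm2\}$, $\{0,\pm4\}$, $\{0,\pm6\}$, $\{6,-2,-4\}$ and $\{-6,2,4\}$. So the last entry of the table in \cite[Section 5]{M3} should be $5$.

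\item Let $\Al=\Al_1\oplus\Al_2$ be the module of the connected sum of two equal trefoils. No product of three primitive sixth roots of unity equals $1$, so $\HA=0$. Let $\zeta$ exchange the summands, let $\omega_1$ generate $\Lambda^2\Al_1$, and set $\omega_2=\zeta\omega_1$. The space $\mathcal Q$ of $\Al_1$ is the line $\Q\omega_1^2$. Projecting onto $\Al_1$ thus shows that $\omega_1^2\neq\omega_2^2$ in the space $\mathcal Q$ of $\Al$. So $\zeta$ acts non-trivially on $\A_2(\Al,\bl)$, which is spanned by the values of $Z_2$ on any class $\mathcal C$. Hence there is a knot in an integral homology sphere, with $\phi=0$, whose markings $\xi$ and $\xi\circ\zeta$ are distinguished by $Z_2$. The invariants of \cite{M3} and \cite{AM} agree on these two marked pairs.
\end{enumerate}

\end{document}
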